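\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\Bel}{\mathsf{Bel}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Buchi}{\textsf{B\"uchi}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\qin}{q_{\mathsf{in}}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\goal}{\mathsf{goal}}

\title{Pure Strategies in Stochastic Games\\ against a Partially Informed Adversary}
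\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial-observation stochastic games describe a system (Player~1) that interacts with chance and with an adversary (Player~2), where each player sees only part of the state.
We ask whether Player~1 has a pure (deterministic) strategy to reach a target with positive probability, or with probability~$1$.
No algorithm was known when the observations of the players are incomparable, and the complexity was open even when Player~1 has perfect observation.
We solve both problems for arbitrary observations of the state, provided that Player~1 sees the actions of Player~2.
The positive problem is Ackermann-complete, and is hard already when Player~1 has perfect observation and Player~2 is blind.
The almost-sure problem is far easier: it is 2EXPTIME-complete, and EXPTIME-complete when Player~1 has perfect observation.
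Both solutions go through a non-stochastic game in which Player~1 controls the part of chance that her adversary observes.
We also determine the memory that Player~1 needs, which corrects two bounds stated in the literature.
\end{abstract}

\section{Introduction}

We study stochastic games on finite graphs in which the two players are partially informed.
Such games arise in the synthesis of a component that runs next to an untrusted one, when each has private variables.
In every round, the system (Player~1) and the adversary (Player~2) each pick an action, the next state is drawn from a distribution determined by the current state and the two actions, and each player receives an observation of that state.
The system wants to reach a set of target states.
Comparing the probability of success with a threshold is undecidable even without an adversary~\cite{Paz71}, so one turns to qualitative questions.
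The \emph{positive problem} asks for a strategy that reaches the target with positive probability against every adversary, and the \emph{almost-sure problem} asks for probability~$1$.

If the system may randomize, the two problems are EXPTIME-complete and 2EXPTIME-complete respectively~\cite{BGG17}.
An implementation, however, is often a deterministic program, that is, a \emph{pure} strategy.
An adversary who knows the program can predict its moves, except for those that depend on random events that he has not observed.
Hidden random events thus become a resource that the system collects and spends.
Chatterjee and Doyen~\cite{CD14a} showed that this makes pure strategies surprisingly complex.
The problems are known to be decidable when Player~2 is better informed than Player~1, with tight complexity bounds~\cite{CD14a,CD14b,CLS18}, and when Player~1 has perfect observation, without tight bounds~\cite{CD14a,CD14b}.
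For general observations, finite memory suffices~\cite{CD14a}, but to the best of our knowledge no bound on the memory and no algorithm has been published, even for games with visible actions.

\paragraph*{Contributions.}
We determine the complexity of both problems for all games in which Player~1 sees the actions of Player~2.
The observations of the state are arbitrary, and may be incomparable.
The class contains the one-sided games of~\cite{CD14a} where Player~1 has perfect observation of states and actions.
Games where the actions of Player~2 are hidden are outside the scope of this paper.
The results (Theorems~\ref{thm:positive} and~\ref{thm:almost}) are shown in Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
 & & Player~1 perfect & Arbitrary observations\\
\hline
Positive & complexity & Ackermann-complete & Ackermann-complete\\
 & memory & Ackermannian & Ackermannian\\
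\hline
Almost-sure & complexity & EXPTIME-complete & 2EXPTIME-complete\\
 & memory & doubly exponential & triply exponential\\
\hline
\end{tabular}
\caption{Pure strategies for reachability when Player~1 sees the actions of Player~2. Every entry is an upper and a lower bound. The almost-sure entries also hold for B\"uchi objectives.}
\label{tab:results}
\end{table}

Our approach follows the sure-almost-sure argument that Doyen, Gaba, and Guha~\cite{DGG25} use for window mean-payoff games.
They hand the probabilistic vertices to the player who has a recurrence objective.
If this player wins the resulting non-stochastic game \emph{from every vertex}, then the player succeeds within a bounded number of steps, and a strategy that resets after deviations of chance wins almost surely.
Against a partially informed adversary, Player~1 cannot take over all of chance, since she would become predictable (Example~\ref{exa:coin}).
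We hand her only the observations of Player~2, and represent by tokens the histories that he cannot tell apart.
This yields a non-stochastic game of perfect information on multisets of tokens.
Positive winning amounts to winning from one given token (Lemma~\ref{lem:reduction}), and almost-sure winning amounts to winning from every token of a suitable subgame (Theorem~\ref{thm:sas}).

The gap between the two problems comes from the word ``every''.
From a given token, the game can simulate a counter machine with resets.
If Player~1 wins from every token, then she can repeatedly force either a win or a doubling of her tokens, and exact counting becomes irrelevant (Theorem~\ref{thm:every}).

For Player~1 with perfect observation, it is stated in~\cite{CD14a} that memory of non-elementary size, explained there as a tower of exponentials, is necessary and sufficient for both positive and almost-sure winning.
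Our results strengthen the lower bound for positive winning and correct two other parts of this statement.
For positive winning, no tower suffices, nor does any primitive recursive bound.
For almost-sure winning, non-elementary memory is never necessary.
Our proofs do not rely on the bounds of~\cite{CD14a}.

Finally, the three-player games of~\cite{CD14b} with perfect observation for Player~1 were shown there to be decidable for reachability and safety objectives.
We show that this does not extend to parity objectives (Corollary~\ref{cor:three}).

\paragraph*{Related work.}
The sure-almost-sure argument of~\cite{DGG25} generalizes one given for finitary Streett objectives in~\cite{CHH09}. Both concern games of perfect information.

The closest work is~\cite{CD14a}.
From it we take the ideas of counting the prefixes that the adversary cannot distinguish, of imitating randomization when these counts are large, and of simulating counters by such counts.
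It also obtains almost-sure winning by repeating positive-winning strategies under a safety constraint.
Letting Player~1 choose the observations of Player~2 is used in~\cite{CD14b} when Player~2 is better informed; in our terms, that case has a single token.
The new ingredients here are the extension to incomparable observations, the doubling argument, and the simulation of decrements and resets.

Our Ackermann bounds rest on the analysis of Dickson's lemma in~\cite{FFSS11} and on the hardness of reset nets~\cite{Sch10}.
The 2EXPTIME lower bound follows the pattern of the one for randomized strategies in~\cite{BGG17}, where each player is kept honest by checks hidden from that player.

\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:problems} states the decision problems.
Section~\ref{sec:token} introduces and solves non-stochastic token games.
Section~\ref{sec:reduction} reduces stochastic games to token games.
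Section~\ref{sec:complexity} derives the upper bounds of Table~\ref{tab:results} and proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Stochastic games.}
We write $\mathcal{D}(S)$ for the set of probability distributions on a finite set $S$.
A \emph{game} is a tuple $G=(Q,\qin,A_1,A_2,\delta,\obs_1,\obs_2)$, where:
\begin{itemize}
\item $Q$ is a finite set of states, and $\qin\in Q$ is the initial state;
\item $A_i$ is the finite nonempty set of actions of Player~$i$;
\item $\delta\colon Q\times A_1\times A_2\to\mathcal{D}(Q)$ is the transition function;
\item $\obs_i$ maps $Q$ onto the set $O_i$ of observations of Player~$i$.
\end{itemize}
Player~1 (she) has \emph{perfect observation} if $\obs_1$ is injective, and Player~2 (he) is \emph{blind} if $\obs_2$ is constant.
For $S\subseteq Q$, let $\Post(S,a,b)$ be the union of the supports of $\delta(q,a,b)$ over $q\in S$.
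Let $p$ be the least positive transition probability.

\paragraph*{Plays and views.}
A \emph{play} from $q_0$ is a sequence $q_0a_1b_1q_1a_2b_2q_2\cdots$ with $q_k\in\Post(\{q_{k-1}\},a_k,b_k)$ for all $k\ge1$.
Its \emph{prefix} of length $k$ ends in $q_k$.
The \emph{view} of Player~$i$ of this prefix is
\[(b_1,\obs_i(q_1))\cdots(b_k,\obs_i(q_k))\in(A_2\times O_i)^k .\]
Thus both players see the past actions of Player~2.
Any information that Player~2 should have about the actions of Player~1 can be stored in the states and revealed by $\obs_2$.

\paragraph*{Objectives.}
For $T\subseteq Q$, the objective $\Reach(T)$ consists of the plays that visit $T$, and $\Buchi(T)$ of those that visit $T$ infinitely often.
The co-B\"uchi objective for $T$ consists of the plays that eventually stay in $T$.

\paragraph*{Strategies.}
Strategies of Player~1 are always pure: they are functions $\sigma\colon(A_2\times O_1)^*\to A_1$.
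In particular, her view determines her own past actions.
The strategy $\sigma$ has \emph{memory} $M$ if some deterministic automaton with $M$ states, each labeled by an action, reaches a state labeled $\sigma(w)$ on every view $w$.
A strategy of Player~2 is a function $\pi\colon(A_2\times O_2)^*\to\mathcal{D}(A_2)$, and it is \emph{pure} if all its values are Dirac distributions.
A pure strategy of a blind Player~2 amounts to a sequence in $A_2^\omega$.
A play or prefix is \emph{consistent} with a pure strategy if the actions of the corresponding player are the prescribed ones.
The \emph{residual} of a strategy after a view $w$ maps $w'$ to the value of the strategy at $ww'$.

Two strategies and a starting state $q$ induce a probability measure $\Pr_q^{\sigma,\pi}$ on plays.
The strategy $\sigma$ is \emph{positive winning} from $q$ for an objective $\varphi$ if $\Pr_q^{\sigma,\pi}(\varphi)>0$ for all $\pi$, and \emph{almost-sure winning} if $\Pr_q^{\sigma,\pi}(\varphi)=1$ for all $\pi$.

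\paragraph*{Fast-growing functions.}
Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the exponent denotes iteration.
The value $F_k(x)$ exceeds $x$ and is monotone in both $k$ and $x$.
A bound is \emph{Ackermannian} if it has the form $F_{g(n)}(g(n))$, with $g$ primitive recursive and $n$ the input size.
The class \emph{Ackermann} consists of the problems decidable in Ackermannian time, and hardness refers to primitive recursive reductions.
Ackermann-hard problems are not primitive recursive~\cite{Sch16}.

\section{Qualitative problems for pure strategies}\label{sec:problems}

\paragraph*{Decision problems.}
Given a game $G$ and a set $T\subseteq Q$, we consider two questions.
\begin{itemize}
\item \emph{Positive problem}: has Player~1 a positive-winning strategy for $\Reach(T)$ from $\qin$?
\item \emph{Almost-sure problem}: has she an almost-sure winning strategy from $\qin$, for $\Reach(T)$ or for $\Buchi(T)$?
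\end{itemize}
Making the states of $T$ absorbing does not change the probability of $\Reach(T)$ under any pair of strategies, and makes the two objectives coincide.
For the almost-sure problem, we therefore prove upper bounds for $\Buchi(T)$, and lower bounds with an absorbing target.

\begin{exa}\label{exa:coin}
From $\qin$, a fair coin leads to $h_0$ or $h_1$, and both lead to a state $v$.
In $v$, each player picks a bit.
The play moves to the target $\top$ if the bits are equal, and to an absorbing state $\bot$ otherwise.
Player~1 has perfect observation and Player~2 is blind.
She wins with probability $\frac12$ from $\qin$ by playing the outcome of the coin.
She does not win positively from $v$, and she would not win positively from $\qin$ if she had to choose between $h_0$ and $h_1$ herself.
What matters is that \emph{two} of her views lead to $v$ with the same view of Player~2.
\qed
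\end{exa}

\paragraph*{Finite horizon.}
We say that $\sigma$ \emph{hits} $T$ from $q$ within $N$ rounds if for every pure strategy $\pi$, some prefix from $q$ of length at most $N$ is consistent with $\sigma$ and $\pi$ and ends in $T$.
The next lemma is standard (see~\cite{CD14a}).

\begin{lem}\label{lem:hit}
If $\sigma$ hits $T$ from $q$ within $N$ rounds, then against every strategy of Player~2, the set $T$ is visited within $N$ rounds with probability at least $p^N$.
Conversely, if $\sigma$ is positive winning from $q$ for $\Reach(T)$, then it hits $T$ from $q$ within $N$ rounds for some $N$.
\end{lem}
\begin{proof}
No view occurs twice in a play.
So, for $N$ rounds, a strategy of Player~2 can be executed by drawing in advance an independent action for each view of length less than $N$.
Each draw is a pure strategy, under which some prefix of probability at least $p^N$ ends in $T$.

For the converse, let $\Pi_N$ be the set of pure strategies $\pi$ such that no prefix of length at most $N$ consistent with $\sigma$ and $\pi$ ends in $T$.
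These sets are decreasing, and closed in the compact product space of pure strategies.
A strategy in their intersection would make $\Reach(T)$ have probability~$0$.
Hence some $\Pi_N$ is empty.
\end{proof}

\section{Non-stochastic token games}\label{sec:token}

\begin{defi}[Token game]
A \emph{token game} consists of a finite set $X$ of \emph{types}, some of which are \emph{final}; finite nonempty sets $A_1,A_2,Z$; a nonempty set $\En(t)\subseteq A_1$ for each type $t$; and a multiset $\ch(t,a,b,z)\in\N^X$ of \emph{children} for all $t\in X$, $a\in\En(t)$, $b\in A_2$, and $z\in Z$.
A \emph{configuration} is a multiset $f\in\N^X$, whose elements are called \emph{tokens}.
The game has perfect information, and a round goes as follows:
\begin{enumerate}
\item Player~1 assigns to each token an action in $\En(t)$, where $t$ is its type;
\item Player~2 chooses $b\in A_2$;
\item Player~1 chooses $z\in Z$;
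\item each token of type $t$ with action $a$ is replaced by $\ch(t,a,b,z)$.
\end{enumerate}
Player~1 wins if the play reaches a \emph{final} configuration, that is, one with a token of final type.
\end{defi}

Tokens of the same type may receive different actions.
Let $d=|X|$ and $m=\max(2,|A_2|)$.
We order configurations componentwise, and write $|f|$ for the number of tokens of $f$.
Let $U_k$ be the set of configurations from which Player~1 can force a win within $k$ rounds.

\subsection{Winning from a given configuration}

\begin{lem}\label{lem:small}
The set $U_k$ is upward closed, and for every $f\in U_k$ there is $g\in U_k$ with $g\le f$ and $|g|\le m^k$.
\end{lem}
\begin{proof}
Additional tokens can be given arbitrary actions and ignored, so $U_k$ is upward closed.
We prove the second claim by induction on $k$.
If $f$ is final, keep one final token.
Otherwise $k\ge1$, and Player~1 has an assignment such that for each $b$, some $z_b$ leads to a configuration $f_b\in U_{k-1}$.
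By induction there is $g_b\le f_b$ in $U_{k-1}$ with at most $m^{k-1}$ tokens.
Let $g$ consist of the tokens of $f$ that are parents of tokens of some $g_b$.
Then $|g|\le m^k$.
With the same assignment, $(b,z_b)$ leads from $g$ to a configuration above $g_b$.
Hence $g\in U_k$.
\end{proof}

The following is a coarse form of the bounds in~\cite{FFSS11}. We give the short proof.

\begin{lem}\label{lem:bad}
Let $g_0,\dots,g_{J-1}\in\N^d$ satisfy $|g_i|\le m^i$ for all $i$, and $g_i\not\le g_j$ for all $i<j$.
Then $J<F_{2d+5}(m)$.
\end{lem}
\begin{proof}
A \emph{box} of dimension $e$ is a subset of $\N^d$ obtained by fixing $d-e$ coordinates.
For $0\le i\le J$, we build a list of boxes covering all vectors that are above none of $g_0,\dots,g_{i-1}$.
List $0$ consists of $\N^d$.
For $i<J$, some box of list $i$ contains $g_i$; let $e$ be its dimension.
A vector of this box that is not above $g_i$ is smaller than $g_i$ in a free coordinate.
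We therefore obtain list $i+1$ by replacing the box with at most $|g_i|$ boxes of dimension $e-1$ (none if $e=0$).
List $i$ has at most $1+\sum_{j<i}m^j\le m^i$ boxes.
Let $c_i$ be the tuple of its numbers of boxes of dimension $d,d-1,\dots,0$.
The tuples $c_i$ are strictly decreasing in the lexicographic order.

We claim that if $i\le j\le J$ and $c_i,c_j$ agree in all dimensions at least $e$, then $j+m<F_{2e+3}(i+m)$.
For $e=0$ we have $i=j$, and the claim holds.
Suppose that it holds for $e$, and that $c_i,c_j$ agree in all dimensions at least $e+1$.
Put $x=i+m$.
Between $i$ and $j$, the entry for dimension $e$ is nonincreasing.
So $[i,j]$ splits into at most $m^i+1\le F_3(x)$ intervals to which the claim for $e$ applies.
Hence
\[j+m<F_{2e+3}^{F_3(x)}(x)\le F_{2e+4}(F_3(x))\le F_{2e+4}^2(x)\le F_{2e+5}(x).\]
The lemma is the case $e=d+1$, $i=0$, $j=J$.
\end{proof}

\begin{thm}\label{thm:given}
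If Player~1 wins a token game from a configuration, then she wins from it within $F_{2d+5}(m)$ rounds.
\end{thm}
\begin{proof}
The game is finitely branching, so the winning configurations are those of $\bigcup_kU_k$ by K\"onig's lemma.
The set $U_{k+1}$ consists of the final configurations and those from which Player~1 can force $U_k$ in one round.
So, with $U_{-1}=\emptyset$, the chain $(U_k)$ increases strictly until it becomes constant.
Suppose that $U_{-1}\subsetneq U_0\subsetneq\dots\subsetneq U_{J-1}$.
By Lemma~\ref{lem:small}, there are $g_k\in U_k\setminus U_{k-1}$ with $|g_k|\le m^k$, for $0\le k<J$.
If $g_i\le g_j$ with $i<j$, then $g_j\in U_i\subseteq U_{j-1}$, which is false.
Lemma~\ref{lem:bad} gives $J<F_{2d+5}(m)$.
\end{proof}

\subsection{Winning from every token}

We say that Player~1 \emph{wins from every token} if she wins from every configuration $f$ with $|f|=1$.
We characterize this property by two finite games.
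\begin{itemize}
\item The \emph{collision game} is the token game, stopped with a win for Player~1 as soon as the configuration is final or has two tokens of the same type.
\item The \emph{support game} is played on subsets $Y\subseteq X$. Player~2 chooses $b$, then Player~1 chooses $z$, and the next position is the set of types occurring in $\ch(t,a,b,z)$ for some $t\in Y$ and some $a\in\En(t)$. Player~1 wins when the position contains a final type.
\end{itemize}
Both are reachability games with at most $2^d$ nonterminal positions.
If Player~1 wins one of them from some position, then an attractor strategy wins within $2^d$ rounds.

\begin{thm}\label{thm:every}
Let $\kappa=\lceil\log_2|A_1|\rceil$ and $K=2^d(\kappa2^d+1)$. The following are equivalent:
\begin{enumerate}
\item Player~1 wins from every token;
\item she wins both the collision game and the support game from $\{t\}$, for every type $t$;
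\item she wins from every token within $K$ rounds.
\end{enumerate}
They can be decided in time $2^{O((\kappa+1)d)}$ times a polynomial in the size of the token game.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$.
A winning strategy in the token game also wins the collision game.
In the support game, Player~1 simulates a play of the token game with the same choices $b$, follows her winning strategy there, and copies the choices $z$.
The position always contains all the types of the simulated configuration, so it eventually contains a final type.

$(2)\Rightarrow(3)$.
Suppose that there are $k\ge1$ tokens of some type $t$.
Player~1 ignores all other tokens, and plays $k$ identical copies of her strategy for the collision game from $\{t\}$.
The copies face the same actions $b$ and prescribe the same $z$, so the configuration is $k$ times that of the collision game.
Within $2^d$ rounds, she has either won or obtained $2k$ tokens of some type $t'$.
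Since (2) holds for every type, she can continue from $t'$.
Starting with one token, after $\kappa2^d$ such stages she has either won or obtained $|A_1|^{2^d}$ tokens of one type $t$.

She then chooses $z$ according to her strategy for the support game from $\{t\}$.
In each round, she divides the tokens of each type $t'$ as evenly as possible among the actions of $\En(t')$.
By induction on $j\le2^d$, after $j$ rounds there are at least $|A_1|^{2^d-j}$ tokens of each type in the position of the support game.
That position contains a final type for some $j\le2^d$.
In total, at most $K$ rounds are used.

$(3)\Rightarrow(1)$ is immediate.
Finally, (2) is checked by two attractor computations, over at most $2^d$ positions with at most $|A_1|^d$ assignments each.
\end{proof}

\section{Reducing stochastic games to token games}\label{sec:reduction}

Fix a game $G$ and a set $T\subseteq Q$.
For $B\subseteq Q$, let
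\[\upd(B,a,b,o)=\Post(B,a,b)\cap\obs_1^{-1}(o).\]
The \emph{belief} of Player~1 under $\sigma$, starting from $B$, is defined by $\Bel_\sigma(B,\varepsilon)=B$ and
\[\Bel_\sigma(B,w(b,o))=\upd(\Bel_\sigma(B,w),\sigma(w),b,o).\]
Along a play consistent with $\sigma$ that starts in $B$, the belief contains the current state.

Let $\W$ be a family of subsets of $Q$.
An action $a$ is \emph{allowed} at $B\in\W$ if $\upd(B,a,b,o)\in\W$ for all $b$ and $o$.
The family is \emph{closed} if it contains $\emptyset$ and each of its members has an allowed action.
A strategy $\sigma$ is \emph{$\W$-safe} from $B\in\W$ if $\Bel_\sigma(B,w)\in\W$ for all $w$, or equivalently, if it only plays actions that are allowed at the current belief.

\begin{construction}[Token game of $G$]\label{con:token}
For a closed family $\W$, the token game $G_\W$ is defined as follows.
\begin{itemize}
\item The types are the pairs $(B,S)$ with $B\in\W$ and $\emptyset\ne S\subseteq B$. The type $(B,S)$ is final if $S\cap T\ne\emptyset$.
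\item The sets $A_1,A_2$ are those of $G$, the set $Z$ is $O_2$, and $\En(B,S)$ is the set of actions allowed at $B$.
\item For each $o\in O_1$ such that $S_o=\upd(S,a,b,o)\cap\obs_2^{-1}(z)$ is nonempty, $\ch((B,S),a,b,z)$ has one token of type $(\upd(B,a,b,o),S_o)$.
\end{itemize}
There are at most $3^{|Q|}$ types.
\qed
\end{construction}

A token stands for a view of Player~1.
The set $B$ is her belief after this view, and $S$ is the set of states that are also compatible with the observations she has chosen for Player~2.
If $\obs_1$ and $\obs_2$ are injective, then a token has at most one child, and Player~1 simply resolves the probabilistic choices. This is the transformation used in~\cite{DGG25}.

\begin{lem}\label{lem:reduction}
Let $\W$ be closed, let $q\in B\in\W$, and let $N\in\N$.
Player~1 has a strategy that is $\W$-safe from $B$ and hits $T$ from $q$ within $N$ rounds if and only if she wins $G_\W$ within $N$ rounds from one token of type $(B,\{q\})$.
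\end{lem}
\begin{proof}
We name tokens by views of Player~1.
The initial token is $\varepsilon$, and when Player~2 chooses $b$, the child of token $w$ for the observation $o$ is $w(b,o)$.
The tokens of a configuration have distinct names.

Let $\sigma$ be $\W$-safe from $B$.
For views $w$ of Player~1 and $u$ of Player~2, let $S_\sigma(w,u)$ be the set of last states of the prefixes from $q$ that are consistent with $\sigma$ and have these two views.
Say that Player~1 \emph{assigns by} $\sigma$ if she gives each token $w$ the action $\sigma(w)$.
We have
\[S_\sigma(w(b,o),u(b,z))=\upd(S_\sigma(w,u),\sigma(w),b,o)\cap\obs_2^{-1}(z).\]
An induction on the number of rounds therefore gives:
\begin{quote}
$(*)$ If Player~1 assigns by $\sigma$ and the choices $(b,z)$ made so far spell $u$, then the tokens present are the views $w$ with $S_\sigma(w,u)\neq\emptyset$, and token $w$ has type $(\Bel_\sigma(B,w),S_\sigma(w,u))$.
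\end{quote}
In particular, assigning by $\sigma$ is legal.

Suppose that $\sigma$ hits $T$ from $q$ within $N$ rounds.
Consider the $N$-round token game in which Player~1 must assign by $\sigma$ and is only free to choose $z$.
It is a finite game of perfect information, hence determined.
A strategy of Player~2 in it maps each sequence $u$ to an action, so it is a pure strategy $\pi$ in $G$.
If it were winning, then by $(*)$ no prefix of length at most $N$ consistent with $\sigma$ and $\pi$ would end in $T$.
So Player~1 wins.

Conversely, let $\tau$ be a strategy of Player~1 in $G_\W$ that wins within $N$ rounds and goes on playing legal moves afterwards.
Each $\beta\in A_2^*$ determines a unique history of $G_\W$ in which Player~1 follows $\tau$ and Player~2 plays $\beta$.
We define $\sigma(w)$ by induction on the length of $w$.
Let $\beta$ be the sequence of actions that appear in $w$.
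If $w$ is a token at the end of the history determined by $\beta$, then $\sigma(w)$ is the action that $\tau$ assigns to it.
Otherwise, $\sigma(w)$ is any action allowed at $\Bel_\sigma(B,w)$.
In the first case, the ancestors of $w$ are its prefixes, and they received their actions from $\sigma$.
So the type of $w$ has first component $\Bel_\sigma(B,w)$, and $\sigma(w)$ is allowed there as well.
Hence $\sigma$ is well defined and $\W$-safe from $B$, and $\tau$ assigns by $\sigma$ in all its histories.

Now let $\pi$ be a pure strategy in $G$.
In $G_\W$, let Player~2 choose $\pi(u)$ after the choices $u$.
Within $N$ rounds, $\tau$ produces a final token.
By $(*)$, there is a prefix consistent with $\sigma$ that ends in $T$ and whose view for Player~2 is the sequence $u$ of choices made.
By the choice of his actions, this prefix is consistent with $\pi$.
\end{proof}

The strategy $\sigma$ above does not know the observations that Player~2 really receives.
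It computes, from his actions, the observations that $\tau$ would give him, and plays as if chance had complied.
If chance deviates, the attempt may fail, but safety makes another attempt possible.
This leads to the following counterpart of the sure-almost-sure property.

\begin{thm}\label{thm:sas}
Player~1 has an almost-sure winning strategy for $\Buchi(T)$ from $\qin$ if and only if there is a closed family $\W$ with $\{\qin\}\in\W$ such that she wins $G_\W$ from every token.
If she wins from every token within $N\ge1$ rounds, then memory $2^{|Q|}(|A_2||O_1|+1)^{|Q|N}$ suffices.
\end{thm}
\begin{proof}
Suppose that Player~1 wins almost surely from $\qin$.
Let $\W$ consist of the sets $B$ such that a single strategy is almost-sure winning from all states of $B$.
It contains $\emptyset$ and $\{\qin\}$.

Let $\sigma$ be such a strategy for $B$, let $a=\sigma(\varepsilon)$, and let $\sigma'$ be the residual of $\sigma$ after $(b,o)$.
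Take $q'\in\upd(B,a,b,o)$, and $q\in B$ with $\delta(q,a,b)(q')>0$.
If some $\pi'$ made $\Buchi(T)$ fail with positive probability against $\sigma'$ from $q'$, then playing $b$ and continuing with $\pi'$ would do so against $\sigma$ from $q$.
Thus $\sigma'$ is almost-sure winning from all states of $\upd(B,a,b,o)$.
It follows that $\W$ is closed and, by induction on views, that $\sigma$ is $\W$-safe from $B$.

By Lemmas~\ref{lem:hit} and~\ref{lem:reduction}, Player~1 wins $G_\W$ from one token of type $(B,\{q\})$, for all $q\in B\in\W$.
Enlarging the second component of a token keeps its available actions and all its children, and only enlarges the second components of these children.
So the same strategy wins from a token of type $(B,S)$ with $q\in S$, and she wins from every token.

The converse and the memory bound are given by Construction~\ref{con:reset}.
\end{proof}

\begin{construction}[Reset strategy]\label{con:reset}
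Let $\W$ be closed with $\{\qin\}\in\W$, and suppose that Player~1 wins $G_\W$ from every token.
By Theorem~\ref{thm:every}, she does so within $N$ rounds for some $N\ge1$.
For $q\in B\in\W$, let $\sigma_{B,q}$ be the strategy given by Lemma~\ref{lem:reduction}.
Player~1 does not know the current state, so she cannot tell which $\sigma_{B,q}$ to use. She tries all candidates in turn.

For all $q,a,b$, fix a default successor in $\Post(\{q\},a,b)$.
A round \emph{deviates} if it leads to any other state.
Write $Q=\{s_1,\dots,s_{|Q|}\}$.
The play is cut into \emph{epochs}, each made of $|Q|$ \emph{phases} of $N$ rounds.
Player~1 maintains her belief, starting from $\{\qin\}$.
At the start of phase $j$, she computes the state $s$ obtained from $s_j$ by following default successors along the pairs of actions played since the start of the epoch.
If $s$ belongs to her current belief $B$, she follows $\sigma_{B,s}$ during the phase, starting from the empty view.
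Otherwise, in each round of the phase, she plays a fixed action allowed at her belief.
In both cases the belief stays in $\W$.
It is enough to store the belief at the start of the epoch and the view since then, which gives the memory bound.

We show that this strategy is almost-sure winning.
Consider a consistent prefix that ends at the start of an epoch, say in $s_j$, and let Player~2 continue with a pure strategy $\pi$.
Extend the prefix by $(j-1)N$ rounds consistent with both strategies and without deviation.
The state reached is the state $s$ computed in phase $j$.
Being the current state, it belongs to the belief $B$.
So Player~1 follows $\sigma_{B,s}$, and against the residual of $\pi$ there is a consistent extension of at most $N$ rounds that ends in $T$.

Thus her residual strategy hits $T$ from $s_j$ within $|Q|N$ rounds.
By Lemma~\ref{lem:hit}, against any strategy of Player~2 and conditionally on any past, an epoch visits $T$ with probability at least $p^{|Q|N}$.
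For every $k$, the probability that no epoch after the $k$th visits $T$ is therefore~$0$.
Hence $\Buchi(T)$ has probability~$1$.
\qed
\end{construction}

\section{Complexity and memory requirement}\label{sec:complexity}

\subsection{Positive winning}

The upper bound will follow from Theorem~\ref{thm:given} and Lemma~\ref{lem:reduction}.
For the lower bound, we let the tokens carry the counters of a machine.

\paragraph*{Reset machines.}
A \emph{reset machine} $R$ has a finite set $L$ of locations, an initial location $\ell_0$, a finite set $C$ of counters over $\N$, and a finite nonempty set of rules.
A rule leads from one location to another and increments, decrements, or resets to zero one counter.
A decrement can only be executed if the counter is positive.
A \emph{run} is a finite or infinite sequence of rules that can be executed from $\ell_0$ with all counters initially zero.
Deciding whether some run reaches a given location is Ackermann-hard; this is the coverability problem for reset nets~\cite{Sch10,Sch16}.

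\begin{construction}\label{con:machine}
The game $G_R$ has states $L\cup C\cup\{\top,\bot\}$ and initial state $\ell_0$.
The states $\top$ and $\bot$ are absorbing.
Player~1 has perfect observation and Player~2 is blind.
Her actions are the rules, $\pay$, and $\mathsf{keep}$.
His actions are $\go_r$ for every rule $r$, and $\chk_r$ for every decrementing rule $r$.
Let her action be $a$, and let $r$ be the rule named in his action.

From a location $\ell$, the first applicable case below gives the next state:
\begin{enumerate}
\item if $a$ is not a rule leaving $\ell$, it is $\bot$;
\item if $a\neq r$, it is $\top$;
\item on $\chk_r$, it is $\bot$;
\item on $\go_r$, it is the destination $\ell'$ of $r$, except that if $r$ increments $c$, it is $\ell'$ or $c$ with probability $\frac12$ each.
\end{enumerate}
From a counter $c$:
\begin{enumerate}
\item on $\chk_r$, the next state is $\top$ if $r$ decrements $c$ and $a=\pay$, and $\bot$ otherwise;
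\item on $\go_r$, the next state is $\bot$ if $r$ resets $c$ or $a=\pay$, and $c$ otherwise. \qed
\end{enumerate}
\end{construction}

The value of $c$ is represented by the number of consistent prefixes that end in $c$.
To avoid $\top$, Player~2 has to predict the rule of Player~1, and in doing so he applies it to all these prefixes.

\begin{lem}\label{lem:machine}
The following hold in $G_R$.
\begin{enumerate}
\item For every run $\rho$ of $R$, there is a strategy $\sigma$ such that for every $\beta\in A_2^\omega$, some play consistent with $\sigma$ and $\beta$ visits $\top$ or begins with the sequence of locations of $\rho$.
\item For every strategy $\sigma$, there is $\beta\in A_2^\omega$ such that no play consistent with $\sigma$ and $\beta$ visits $\top$, and the locations visited by each such play are, in order, those of a run of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\rho=r_1r_2\cdots$.
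Along $\rho$, represent each counter by a set of step numbers whose size is its value: an increment at step $i$ adds $i$, a decrement at step $j$ removes some element $\mu(j)$, and a reset empties the set.
In round $j$, the strategy $\sigma$ plays $r_j$ if the state is a location.
If the state is a counter entered in round $i$, it plays $\pay$ when $\mu(j)=i$.
In all other situations it plays $\mathsf{keep}$.

If $\beta_j=\go_{r_j}$ for all steps $j$ of $\rho$, then some consistent play follows the locations of $\rho$.
Otherwise, let $j$ be the first step where this fails.
If $\beta_j$ names a rule other than $r_j$, then the play that has stayed in $L$ moves to $\top$.
If not, then $\beta_j=\chk_{r_j}$ and $r_j$ decrements some counter $c$.
Consider the play that entered $c$ in round $\mu(j)$.
Before round $j$, it has not paid and $c$ has not been reset since, so it is still in $c$.
It pays in round $j$ and moves to $\top$.

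(2) Once $\sigma$ and $\beta_1\cdots\beta_j$ are fixed, at most one consistent prefix of length $j$ ends in a location.
Call it the \emph{control prefix}; it visits only locations.
We build $\beta$ so that no consistent prefix reaches $\top$ and, as long as the control prefix exists, the rules played along it form a run after which each counter $c$ is at least the number of consistent prefixes of length $j$ ending in $c$.
This holds for $j=0$.
There are three cases for the next round.
\begin{itemize}
\item There is no control prefix, or $\sigma$ does not play a rule leaving its last location.
Player~2 plays any action $\go_r$.
No prefix moves to $\top$, and there is no control prefix afterwards.
\item After the control prefix, $\sigma$ plays a rule $r$ that leaves its last location and decrements $c$, but $\sigma$ plays $\pay$ after no consistent prefix of length $j$ ending in $c$.
Player~2 plays $\chk_r$, and all prefixes move to $\bot$.
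\item Otherwise, Player~2 plays $\go_r$, where $r$ is the rule played after the control prefix.
No prefix moves to $\top$.
If $r$ decrements $c$, then some prefix ending in $c$ pays.
So $c$ is positive, $r$ can be executed, and the number of prefixes in $c$ drops by at least one.
If $r$ increments $c$, this number grows by at most one, and if $r$ resets $c$, it becomes zero.
For the other counters it does not grow.
\end{itemize}
The invariant is preserved in each case, and it implies the statement.
\end{proof}

\begin{thm}\label{thm:positive}
The positive problem is Ackermann-complete.
Ackermannian memory suffices for positive winning, and no primitive recursive bound on the memory does.
The lower bounds hold already when Player~1 has perfect observation and Player~2 is blind.
\end{thm}
\begin{proof}
Let $\W$ be the family of all subsets of $Q$, so that every strategy is $\W$-safe.
Let $N=F_{2d+5}(m)$, where $d\le3^{|Q|}$ is the number of types of $G_\W$.
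By Lemma~\ref{lem:hit}, Lemma~\ref{lem:reduction}, and Theorem~\ref{thm:given}, Player~1 wins positively if and only if she wins $G_\W$ within $N$ rounds from one token of type $(\{\qin\},\{\qin\})$.
Exhaustive search decides this in time elementary in $N$ and the size of $G$, which is Ackermannian.
The resulting strategy hits $T$ within $N$ rounds, so it only needs to store views of length at most $N$.

By Lemma~\ref{lem:machine}, a location $\ell$ is reachable in $R$ if and only if Player~1 wins $G_R$ positively for $\Reach(\{\ell,\top\})$.
This proves hardness.

Suppose that the memory needed in the games $G_R$ had a primitive recursive bound.
Fix a strategy with memory $M$.
Each finite sequence of actions of Player~2 determines the set of possible pairs of a game state and a memory state.
The strategy is positive winning if and only if the resulting graph on $2^{|Q|M}$ sets has no infinite path from the initial set through sets without target states.
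Testing all strategies up to the bound would thus decide an Ackermann-hard problem in primitive recursive time, which is impossible.
\end{proof}

\paragraph*{Three-player games.}
In the three-player games of~\cite{CD14b}, chance is replaced by a perfectly informed ally of Player~1, whose strategy is chosen last.
The \emph{three-player problem} thus asks whether there is a strategy $\sigma$ such that for every pure strategy $\pi$, some play consistent with $\sigma$ and $\pi$ satisfies the objective.
For reachability, this is the positive problem.

\begin{cor}\label{cor:three}
The three-player problem is undecidable for B\"uchi objectives and for co-B\"uchi objectives, even if Player~1 sees all states and actions and Player~2 is blind.
\end{cor}
\begin{proof}
We use the budget technique for lossy counter machines~\cite{May03}.
Given a deterministic two-counter machine $\mathcal{M}$, we build a reset machine $R$ with the counters $c_1,c_2$ of $\mathcal{M}$, a \emph{budget}, and a \emph{clock}.
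To \emph{move} a unit is to decrement one counter and then increment another.
The machine $R$ increments the budget any number of times, and then enters a set $L'$ of locations that it never leaves.
There it simulates $\mathcal{M}$.
Each instruction first moves a unit from the budget to the clock.
An increment of $c_i$ moves a unit from the budget to $c_i$, a decrement moves one back, and the zero branch of a test resets $c_i$.
When $\mathcal{M}$ halts, $R$ may move units from the other counters to the budget. It then resets $c_1$ and $c_2$ and starts a new simulation.

If $\mathcal{M}$ halts, a large enough budget gives an infinite run that enters $L'$.
Conversely, consider such a run.
In $L'$, the sum of the counters, measured between moves, never increases.
It is thus eventually constant, and from then on only zero counters are reset.
Every simulation is finite because the clock grows during it, and every transfer to the budget is finite too.
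So some complete simulation is faithful, and $\mathcal{M}$ halts.

By Lemma~\ref{lem:machine}, such a run exists if and only if the three-player problem has a positive answer in $G_R$, for either the B\"uchi or the co-B\"uchi objective given by $L'\cup\{\top\}$.
\end{proof}

\subsection{Almost-sure winning}

\paragraph*{Upper bounds.}
Theorem~\ref{thm:sas} only asks whether Player~1 wins from every token, so the Ackermannian bound of Theorem~\ref{thm:given} can be avoided.

\begin{lem}\label{lem:as-upper}
The almost-sure problem is in 2EXPTIME, and triply exponential memory suffices.
If Player~1 has perfect observation, it is in EXPTIME, and doubly exponential memory suffices.
\end{lem}
\begin{proof}
Enumerate the closed families $\W$ that contain $\{\qin\}$, and test each $G_\W$ by Theorem~\ref{thm:every}.
This is correct by Theorem~\ref{thm:sas}.
There are at most $2^{2^{|Q|}}$ families and $d\le3^{|Q|}$, so the time is doubly exponential.
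The bound $K$ of Theorem~\ref{thm:every} is doubly exponential, and Theorem~\ref{thm:sas} with $N=K$ gives triply exponential memory.

If Player~1 has perfect observation, every set $\upd(B,a,b,o)$ has at most one element.
Removing the larger sets from $\W$ thus changes neither the allowed actions of the remaining sets nor the children of the remaining types.
This leaves at most $2^{|Q|}$ families, with $d\le|Q|$, and both bounds drop by one exponential.
\end{proof}

\paragraph*{Lower bounds on the complexity.}
We use the following form of alternating machines.
A \emph{queue game} has a finite alphabet $\Gamma$ with distinct letters $\gamma_0$ and $\goal$, a length $D\ge2$, and a function $\theta\colon\Gamma^2\times\{0,1\}^2\to\Gamma$.
Let $x_k=\gamma_0$ for $k\le0$.
In round $k\ge1$, a universal player picks a bit $u_k$, then an existential player picks a bit $e_k$, and
\[x_k=\theta(x_{k-1},x_{k-D},u_k,e_k).\]
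The existential player wins if $\goal$ occurs.
This is a finite reachability game on $\Gamma^D$.
So either the existential player wins within a bounded number of rounds, or the universal player has a winning strategy that depends only on the last $D$ letters.

A queue game is an alternating machine whose head goes round a circular tape of $D$ cells, the letter $x_k$ holding the control state and the symbol just written.
With an alphabet of polynomial size, it simulates an alternating Turing machine using at most $D/2$ cells: the first sweep writes the input, and each later sweep performs one step.
Since $\mathrm{APSPACE}=\mathrm{EXPTIME}$ and $\mathrm{AEXPSPACE}=\mathrm{2EXPTIME}$~\cite{CKS81}, deciding the winner is EXPTIME-hard for $D=n$ and 2EXPTIME-hard for $D=2^n$, where $n$ is given in unary.

We need a \emph{timer} of size polynomial in $n$ that expires in its $D$th round.
In each round, Player~1 supplies a \emph{tick}.
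\begin{itemize}
\item For $D=n$, the timer is a round counter visible to Player~1. There is only one tick, which is always legal and correct.
\item For $D=2^n$, the timer has states $(j,v)\in\{1,\dots,n\}\times\{0,1\}$, hidden from both players, and starts in any state $(j,0)$.
The state says that bit $j$ of a binary counter is $v$.
The tick $i\in\{1,\dots,n+1\}$ claims that the lowest zero bit is bit $i$.
It is \emph{illegal} in $(j,v)$ if $j<i$ and $v=0$, or if $j=i$ and $v=1$.
A legal tick flips $v$ if $j\le i$, and the timer expires on tick $n+1$.
\end{itemize}
In the second case, by induction on the rounds, exactly one tick is legal for all $j$ as long as all earlier ticks were.
We call it the \emph{correct} tick.
Under correct ticks, the timer expires in its $2^n$th round.

\begin{construction}\label{con:queue}
Given a queue game, the game $G'$ has an initial state $s$, absorbing states $\top$ (the target) and $\bot$, and states $(x,\chi)$ with $x\in\Gamma$.
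The \emph{mode} $\chi$ is either $\idle$ or a \emph{checker}.
A checker consists of a letter $\gamma$, a flag $\mathsf{all}$ or $\mathsf{last}$, and a timer state.
Player~2 observes everything except the mode.
Player~1 observes everything except, when $D=2^n$, the timer state.
Her actions are the ticks.
His actions are the pairs $(y,u)\in\Gamma\times\{0,1\}$, where $y$ announces the letter $x_{k-D}$.

All distributions are uniform, so we only list successors.
The successors of $s$ are the states $(\gamma_0,\chi)$ where $\chi$ is $\idle$ or a checker with letter $\gamma_0$, flag $\mathsf{all}$, and a starting timer state.
From $(x,\chi)$, the first applicable case below is used.
\begin{enumerate}
\item If $\chi$ is a checker and the tick is illegal, the successor is $\bot$.
\item If $\chi$ is a checker with letter $\gamma\ne y$, and its flag is $\mathsf{all}$ or its timer expires, the successor is $\top$.
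\item If $x=\goal$, the successor is $\top$.
\item If $\chi$ is a checker whose timer expires, the successor is $s$.
\item Otherwise, the successors are $s$ and the states $(x',\chi')$ with $x'=\theta(x,y,u,e)$ for $e\in\{0,1\}$.
If $\chi$ is a checker, then $\chi'$ is this checker with its timer updated.
If $\chi=\idle$, then $\chi'$ is $\idle$ or a checker with letter $x'$, flag $\mathsf{last}$, and a starting timer state.
\end{enumerate}
The game has polynomial size, and Player~1 has perfect observation when $D=n$.
\qed
\end{construction}

After each departure from $s$, we number the letters $x_0=\gamma_0,x_1,\dots$ afresh, so that round $k$ is played from the letter $x_{k-1}$.
Player~2 is \emph{truthful} in round $k$ if he announces $x_{k-D}$.

\begin{lem}\label{lem:queue}
Player~1 wins $G'$ almost surely if and only if the existential player wins the queue game.
\end{lem}
\begin{proof}
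Suppose that the existential player wins within $N$ rounds.
Let $\sigma$ play correct ticks, so that $\bot$ is never reached.
Given a pure strategy $\pi$, consider the play from $s$ that stays in mode $\idle$ and in which, as long as Player~2 is truthful, the bits $e$ follow the winning strategy of the existential player.
Either $\goal$ appears within $N$ rounds and $\top$ follows, or Player~2 first lies in some round $k\le N$.
In the second case, consider the play with the same letters in which a checker starts together with $x_{k-D}$ if $k>D$, and together with $x_0$ if $k\le D$.
Player~2 has the same view of it, so he lies in round $k$, and case~2 leads to $\top$.

Hence, after every visit to $s$, the residual of $\sigma$ hits $\top$ within $N+2$ rounds.
From every state $(x,\chi)$, the next state under $\sigma$ is $s$ or $\top$ with probability at least $p$.
By Lemma~\ref{lem:hit}, after any prefix, $\top$ is reached within $N+3$ rounds with probability at least $p^{N+3}$.
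So it is reached almost surely.

Suppose now that the universal player wins.
Let $\pi$ be truthful and follow this player's winning strategy, starting afresh after each visit to $s$.
Let $\sigma$ be any strategy.
If $\sigma$ plays correct ticks after all consistent prefixes, then cases~2 and~3 never apply, and $\top$ is not reached.
Otherwise, take a shortest consistent prefix after which $\sigma$ plays an incorrect tick.
Change the index $j$ of the running timer to one for which this tick is illegal, adjusting the bit $v$ along the prefix.
The earlier ticks were correct, so we get a consistent prefix with the same two views.
It leads to $\bot$.
In neither case is $\sigma$ almost-sure winning.
\end{proof}

\paragraph*{Lower bounds on the memory.}
We add to $G'$ a long version of the matching game of Example~\ref{exa:coin}, and use the queue game to limit its duration.

\begin{lem}\label{lem:memory}
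For each $n\ge2$, there is a game of size polynomial in $n$ that Player~1 wins almost surely, but only with memory at least $2^{2^{2^n-1}}$.
There is also such a game, with perfect observation for Player~1, that requires memory at least $2^{2^{n-1}}$.
\end{lem}
\begin{proof}
Let $D=2^n$ for the first claim and $D=n$ for the second.
Take a queue game in which $\theta$ ignores the two bits, and the tape holds a marker and a binary counter of $D-1$ bits.
The counter is incremented once per sweep, and $\goal$ is written when it overflows.
If $x_{P+1}$ is the first occurrence of $\goal$, then $P\ge2^{D-1}$.
We modify the corresponding game $G'$ as follows.
\begin{itemize}
\item The actions of both players carry an extra bit.
\item The state $s$ is replaced by two states $h_0,h_1$, which only Player~1 can tell apart.
The game starts in $h_0$, and transitions to $s$ now go to $h_0$.
From $h_0$ or $h_1$, if her bit is $0$, the successors are $h_0$ and $h_1$.
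If it is $1$, they are the former successors of $s$ and a new state $(\gamma_0,\match)$.
\item The new mode $\match$ behaves like $\idle$, except that in case~5 the next mode is $\match$ if the two extra bits are equal, and $\idle$ otherwise.
\item Player~2 has a new action $\mathsf{stop}$. It leads from $(x,\match)$ to $\top$, and from every other state $(x,\chi)$ to $h_0$.
\end{itemize}
Rounds are now numbered from the departure from $\{h_0,h_1\}$.

Player~1 wins almost surely by repeating the following attempt, initially and at each return to $h_0$ from a state $(x,\chi)$.
She records $P+2$ coin tosses in $\{h_0,h_1\}$ and then leaves these states.
She then plays correct ticks, with the recorded tosses as her first $P+2$ extra bits.
Against a pure strategy of Player~2, all plays of the attempt that have not yet returned to $h_0$ or reached $\top$ give him the same view.
His actions in rounds $1,\dots,P+2$ are therefore the same in all of them.
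If he stops in one of these rounds, then $\top$ is reached by the play in mode $\match$ whose tosses equal his earlier extra bits.
If he does not, then $\top$ is reached as in Lemma~\ref{lem:queue}, through a lie or through $\goal$.
By Lemma~\ref{lem:hit}, each attempt succeeds with probability bounded away from $0$.
Each attempt almost surely ends in $h_0$ or $\top$, so she wins almost surely.

Now let $\sigma$ have memory $M<2^P$.
After each departure from $\{h_0,h_1\}$, Player~2 is truthful for $P$ rounds and then stops.
He chooses his extra bits as follows.
Let $Y_0$ be the set of all memory states.
In round $k\le P$, he picks a bit that is played by at most half of the memory states in $Y_{k-1}$.
Let $Y_k$ be the set of successors of the memory states in $Y_{k-1}$ that play this bit, on reading his action and the observation of $(x_k,\match)$.
By induction, whenever the mode is $\match$ after round $k$, the memory state is in $Y_k$.
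Since $|Y_P|\le M/2^P<1$, the mode is not $\match$ when he stops.
As in Lemma~\ref{lem:queue}, either an incorrect tick in one of the rounds $1,\dots,P$ leads to $\bot$ with positive probability, or $\top$ is never reached.
So $\sigma$ is not almost-sure winning, and memory $2^P\ge2^{2^{D-1}}$ is required.
\end{proof}

Lemmas~\ref{lem:as-upper}, \ref{lem:queue}, and~\ref{lem:memory} together give the remaining entries of Table~\ref{tab:results}.

\begin{thm}\label{thm:almost}
For reachability and B\"uchi objectives, the almost-sure problem is 2EXPTIME-complete, and triply exponential memory is sufficient and in general necessary.
If Player~1 has perfect observation, the problem is EXPTIME-complete, and doubly exponential memory is sufficient and in general necessary.
\end{thm}

\begin{thebibliography}{FFSS11}

\bibitem[BGG17]{BGG17}
N.~Bertrand, B.~Genest, and H.~Gimbert.
Qualitative determinacy and decidability of stochastic games with signals.
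\emph{Journal of the ACM}, 64(5), 2017.

\bibitem[CD14a]{CD14a}
K.~Chatterjee and L.~Doyen.
Partial-observation stochastic games: How to win when belief fails.
\emph{ACM Transactions on Computational Logic}, 15(2), 2014.
Statements are cited from arXiv:1107.2141.

\bibitem[CD14b]{CD14b}
K.~Chatterjee and L.~Doyen.
Games with a weak adversary.
In \emph{ICALP}, 2014. arXiv:1404.5453.

\bibitem[CHH09]{CHH09}
K.~Chatterjee, T.~A. Henzinger, and F.~Horn.
Stochastic games with finitary objectives.
In \emph{MFCS}, 2009.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{Journal of the ACM}, 28(1), 1981.

\bibitem[CLS18]{CLS18}
A.~Carayol, C.~L\"oding, and O.~Serre.
Pure strategies in imperfect information stochastic games.
\emph{Fundamenta Informaticae}, 160(4), 2018. arXiv:1506.09140.

\bibitem[DGG25]{DGG25}
L.~Doyen, P.~Gaba, and S.~Guha.
Stochastic window mean-payoff games.
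\emph{Logical Methods in Computer Science}, 21(2):19, 2025.

\bibitem[FFSS11]{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen.
Ackermannian and primitive-recursive bounds with Dickson's lemma.
In \emph{LICS}, 2011.

\bibitem[May03]{May03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297, 2003.

\bibitem[Paz71]{Paz71}
A.~Paz.
\emph{Introduction to Probabilistic Automata}.
Academic Press, 1971.

\bibitem[Sch10]{Sch10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{MFCS}, 2010.

\bibitem[Sch16]{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016.

\end{thebibliography}

\end{document}
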